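\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\eps}{\epsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\tO}{\widetilde O}
\newcommand{\hl}{\hat\lambda}

\title{Top eigenvalues of bootstrapped sample covariance matrices in high-dimensional factor models: the exact phase transition and the standard bootstrap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

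\begin{abstract}
We study the top eigenvalues of the bootstrapped sample covariance matrix in a factor model whose dimension is comparable to the sample size $n$. For exchangeable weights with a logarithmically growing maximum, they are obtained by merging two explicit lists, one from the factors and one from the weights. Nothing is assumed about the strength or separation of the factors. This locates the phase transition boundary up to $o(1)$. Under the exponential multiplier bootstrap, it yields necessary and sufficient conditions for the Gumbel law of the largest non-spiked eigenvalue, both on the factors and on the tails of the noise. We then determine the law of this eigenvalue under the standard (multinomial) bootstrap. The $K$ most frequently resampled observations create a cluster of eigenvalues that fluctuates like the spectrum of a $K\times K$ Gaussian matrix. The resulting law is asymptotically normal for most $n$, has a Tracy--Widom component given $K$, and has no limit along the full sequence. Four moments are sufficient for this description, and they are necessary.
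\end{abstract}

\section{Introduction}
Resampling offers a way to decide which eigenvalues of a large sample covariance matrix are due to common factors. When the dimension $p$ is comparable to the sample size $n$, the bootstrap does not reproduce the sampling distribution of the top eigenvalues unless the spikes are large; see \cite{EP} and \cite{YL}. A procedure built on bootstrapped eigenvalues must therefore rest on their own limit theory.

\cite{YZZ} developed such a theory for factor models. For exponential weights, they proved that the largest non-spiked eigenvalue follows the largest weight and is asymptotically Gumbel (their Lemma 4.2 and Theorem 4.3). They assume that the noise has moments of all orders, and that the spikes are distinct and much larger than $\log n$. They leave two questions open. \emph{What is the law of this eigenvalue under the standard bootstrap, whose weights are dependent and integer valued? Where exactly is the phase transition boundary after bootstrap?} We answer both.

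Later work has concentrated on i.i.d.\ multipliers. \cite{DXYZ} obtained Gumbel, Fr\'echet, Weibull, Gaussian and Tracy--Widom limits according to the tail of the multiplier, together with first-order results for spikes. \cite{Xie} treated continuous multipliers conditionally on the data and proved Gaussian limits for sufficiently strong spikes. \cite{DHX} used multipliers of vanishing variance for inference on the spectral edge. For data with independent entries, these papers assume moments of all orders. Multinomial weights fall outside their assumptions.

Several mechanisms that appear below are known in other random matrix models. Extreme eigenvalues that follow order statistics occur in \cite{LS} and \cite{KLP}. In separable covariance models with bounded parameters, outliers can come from either side of the product \citep{DY21}. A multiple population spike of fixed multiplicity splits like a small Gaussian matrix \citep{BY}. The sharp tail condition for the Tracy--Widom law is due to \cite{LY} and, for covariance matrices, to \cite{DY18}.

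\subsection{Our contributions}
First, Theorem \ref{thm:merge} locates all eigenvalues of the order of the largest weight or above, for arbitrary loadings and for both bootstrap schemes. With $\tau=n^{-1}\tr\Sigma$, where $\Sigma$ is the noise covariance matrix, it shows that the Gumbel law holds if and only if the weakest spike $\lambda_r$ satisfies $\lambda_r-\tau\log n\to\infty$. It also gives the limit law inside the critical window.

Second, we find the sharp moment condition. The Gumbel law holds when the noise entries satisfy $\PP(|\eps|>s)=o(s^{-4}\log^2s)$, and Theorem \ref{thm:tail} shows that this cannot be weakened. In particular, the fourth moment may be infinite.

Third, Theorems \ref{thm:rep} and \ref{thm:cond} give the law of the largest non-spiked eigenvalue under the standard bootstrap, conditionally on the data. To our knowledge no such result was available. The difficulty is that the largest weight is attained by a random number $K$ of observations, which diverges for most $n$. The fluctuations then come from the interaction of these observations, on the scale $n^{-1/2}\log n/\log\log n$.

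The proofs use no local law for the bootstrapped matrix. The observations with large weights form a polynomially small fraction of the sample. They are nearly orthogonal to each other and to the leading eigenvectors of the rest, and this reduces the problem to matrix inequalities.

\emph{Conventions.} The constants $c,C>0$ may change from line to line. ``W.h.p.'' means with probability tending to one. We write $\tO_p(x)$ for $O_p(x\log^Cn)$, and similarly $\tO(x)$. The spectral and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$. For a symmetric matrix $B$, $\lambda_i(B)$ is its $i$th largest eigenvalue and $n_+(B)$ is the number of its positive eigenvalues. The symbols $\PP^*,\E^*$ refer to conditioning on the data, and $\overset{d^*}{\to}$ is weak convergence of the conditional law in probability.

\section{Factor model and bootstrap}
We observe the $p\times n$ matrix
\[
X=(x_1,\dots,x_n)=LF^\top+\Psi E .
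\]
Here $L$ is the $p\times r$ loading matrix, $F$ has rows $f_j^\top$, $\Psi$ is $p\times p$, and $E=(\eps_{ij})$ has columns $\eps_j$. Put
\[
\Sigma=\Psi\Psi^\top,\qquad \tau=n^{-1}\tr\Sigma,\qquad \tau_2=n^{-1}\tr\Sigma^2,\qquad \rho=\tau_2/\tau,
\]
and let $\lambda_a=\lambda_a(LL^\top+\Sigma)$, $1\le a\le r$, be the population spikes.

\begin{assumption}\label{a1}
(a) The number $r\ge0$ is fixed and $p\le Cn$. The matrices $L,\Psi$ are deterministic, $\|\Psi\|\le C$ and $\tau\ge c$.
(b) The $\eps_{ij}$ are independent with mean $0$ and variance $1$.
(c) $F$ is independent of $E$, $\|n^{-1}F^\top F-I\|=O_p(n^{-c})$ and $\max_j\|f_j\|^2=O_p(n^{1-c})$.
\end{assumption}

Part (a) implies $p\asymp n$ and $\tau\asymp\tau_2\asymp1$. Part (c) holds for the serially dependent factors of \cite{YZZ}. There is no condition on $L$, and neither $p/n$ nor the spectral distribution of $\Sigma$ has to converge.

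Given weights $W=\diag(w_1,\dots,w_n)$, the bootstrapped sample covariance matrix and its eigenvalues are
\[
\hat S=n^{-1}XWX^\top,\qquad \hl_i=\lambda_i(\hat S).
\]
Let $\ell(x)=c_0(\log x)^\alpha(\log\log x)^\beta$ with $c_0,\alpha>0$ and $\beta\in\mathbb R$, and write $\ell=\ell(n)$.

\begin{assumption}\label{a2}
The weights are nonnegative, exchangeable and independent of $(F,E)$. For a constant $\omega$,
\[
n^{-1}\textstyle\sum_jw_j=1+O_p(n^{-c}),\qquad n^{-1}\sum_jw_j^2=\omega+O_p(n^{-c}),\qquad \max_jw_j\le C\ell\quad\text{w.h.p.}
\]
For every $\vartheta>0$ there is $c(\vartheta)>0$ such that $\#\{j:w_j>\vartheta\ell\}\le n^{1-c(\vartheta)}$ w.h.p.
\end{assumption}

\begin{definition}
In the \emph{multiplier bootstrap} the weights are i.i.d.\ $Exp(1)$, and $\ell(x)=\log x$. In the \emph{standard bootstrap} they are the cell counts of $n$ balls thrown independently and uniformly into $n$ cells, and $\ell(x)=\log x/\log\log x$.
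\end{definition}

Both schemes satisfy Assumption \ref{a2} with $\omega=2$. For the standard bootstrap, this follows from $\PP(w_1\ge k)\le1/k!$ and Lemma \ref{lem:avg}. The assumption also covers i.i.d.\ Poisson, gamma and Weibull weights of mean one.

\begin{assumption}\label{a3}
$\sup_{n,i,j}\PP(|\eps_{ij}|>s)=o\big(\ell(s)^2/s^4\big)$ as $s\to\infty$.
\end{assumption}

\section{Phase transition after bootstrap}\label{sec:phase}
\subsection{Limiting representation}
Let $\nu_1\ge\nu_2\ge\cdots$ be the decreasing rearrangement of the $r+n$ numbers
\begin{equation}\label{eq:list}
\lambda_a+\omega\tau\quad(1\le a\le r),\qquad\qquad \tau w_j+\rho\quad(1\le j\le n).
\end{equation}
Extend both sequences $(\nu_i)$ and $(\hl_i)$ by zeros.

\begin{theorem}[Merging of factors and weights]\label{thm:merge}
Under Assumptions \ref{a1}--\ref{a3}, for every $\delta>0$ there is $c>0$ such that w.h.p.
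\[
\big|\max\{\hl_i,\delta\ell\}-\max\{\nu_i,\delta\ell\}\big|\le\delta+n^{-c}\nu_i\qquad\text{for all }i\ge1 .
\]
\end{theorem}

Thus, when $\max_jw_j\asymp\ell$, a factor stays ahead of all eigenvalues created by the weights exactly when its spike exceeds
\[
\tau\max_jw_j+\rho-\omega\tau ,
\]
up to an error $o_p(1)$. To first order, this boundary is $\tau\log n$ for the multiplier bootstrap and $\tau\log n/\log\log n$ for the standard bootstrap.

\subsection{The multiplier bootstrap}
Normalize the eigenvalues and the spikes by
\[
\zeta_i=\frac{\hl_i-\rho}{\tau}-\log n,\qquad t_a=\frac{\lambda_a+2\tau-\rho}{\tau}-\log n .
\]

\begin{cor}\label{cor:gumbel}
Consider the multiplier bootstrap under Assumptions \ref{a1} and \ref{a3}.

(a) Suppose that $t_a\to t_a^\infty\in[-\infty,\infty]$ for each $a\le r$. For fixed $k$, the vector $(\zeta_1,\dots,\zeta_k)$ converges in the sense of $\overset{d^*}{\to}$, in $[-\infty,\infty]^k$. Its limit consists of the $k$ largest among $t_1^\infty,\dots,t_r^\infty$ and the points of a Poisson process with intensity $e^{-x}dx$.

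(b) We have $\PP^*(\zeta_{r+1}\le x)\to\exp(-e^{-x})$ in probability for all $x$ if and only if $r=0$ or $\lambda_r-\tau\log n\to\infty$.
\end{cor}

Part (b) replaces the condition $\lambda_r/\log n\to\infty$ of \cite{YZZ} by the exact one, and the spikes may coincide. The next result shows that the tail condition is exact too.

\begin{theorem}[Necessity of the tail condition]\label{thm:tail}
Let Assumptions \ref{a1} and \ref{a2} hold with $r=0$ and $\lambda_p(\Sigma)\ge c$. Let the $\eps_{ij}$ be i.i.d.\ with a law not depending on $n$. If Assumption \ref{a3} fails, then $\limsup_n\PP(\hl_1>D\ell)>0$ for every constant $D$.
\end{theorem}

In this setting, Assumption \ref{a3} is therefore equivalent to the conclusion of Theorem \ref{thm:merge}. For the multiplier bootstrap, the Gumbel law holds if and only if $\PP(|\eps_{11}|>s)=o(s^{-4}\log^2s)$.

\section{Non-spiked eigenvalues under the standard bootstrap}\label{sec:std}
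\subsection{The largest weights}
Throughout this section the weights are multinomial. Let
\[
M=\max_jw_j,\qquad J=\{j:w_j=M\},\qquad K=|J|,\qquad K_k=\#\{j:w_j=k\}.
\]
Let $m=m_n$ be the largest integer with $n/(e\,m!)\ge\sqrt m$, and put
\[
u_n=\frac{n}{e\,m!},\qquad v_n=\frac{u_n}{m+1}.
\]
Then $m\sim\ell$, $\sqrt m\le u_n<(m+1)^{3/2}$ and $v_n<\sqrt{m+1}$. The following facts are classical in substance \citep{And,KSC}.

\begin{lemma}\label{lem:max}
W.h.p.\ $M\in\{m,m+1\}$. The total variation distance between $(K_m,K_{m+1})$ and a pair of independent Poisson variables with means $u_n,v_n$ tends to zero. Moreover, $K=O_p(M)$.
\end{lemma}

By Theorem \ref{thm:merge}, $K$ eigenvalues lie within $o_p(1)$ of $\tau M+\rho$. To see their fluctuations, we need a much more accurate center. For an integer $k\ge2$ put
\[
g_k(x)=\frac{x\,1\{x<k\}}{1-x/k},\qquad b_k=\sum_{x=0}^{k-1}\frac{g_k(x)}{e\,x!},
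\]
with $g_k(k)=0$. Let $\theta_k$ be the unique solution in $(b_k\|\Sigma\|,\infty)$ of
\begin{equation}\label{eq:theta}
n^{-1}\tr\big[\Sigma(\theta_k-b_k\Sigma)^{-1}\big]=1/k .
\end{equation}
This is a deterministic analogue of the equation for $\lambda_0$ in \cite{YZZ}. For integers $0\le x<k$,
\begin{equation}\label{eq:elem}
(1-x/k)^{-1}\le 1+x .
\end{equation}
Hence $b_k=1+O(1/k)$, and expanding \eqref{eq:theta} gives $\theta_k=\tau k+\rho+O(1/k)$.

\subsection{Limiting representation}
\begin{assumption}\label{a4}
(a) The family $\{\eps_{ij}^4\}$ is uniformly integrable.
(b) There is $\gamma>0$ such that $|\lambda_a+2\tau-\tau k-\rho|\ge\gamma$ for all $a\le r$ and $k\in\{m,m+1\}$.
\end{assumption}

Part (a) implies Assumption \ref{a3}. For entries with one fixed law, it says that the fourth moment is finite. Part (b) only prevents a factor from colliding with the cluster. Let
\[
r^*=\#\{a:\lambda_a+2\tau>\tau M+\rho\}
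\]
be the number of factors above the cluster. If $\liminf\lambda_r/(\tau\ell)>1$, then (b) holds for large $n$ and $r^*=r$ w.h.p. With $A=\Psi^\top\Psi$ and $E_J=(\eps_j)_{j\in J}$, define the $K\times K$ matrix
\[
H_J=\frac{E_J^\top AE_J-(\tr A)I}{\sqrt{\tr A^2}} .
\]

\begin{theorem}[Limiting representation]\label{thm:rep}
Under Assumptions \ref{a1} and \ref{a4},
\[
\max_{1\le i\le K}\bigg|\frac{\sqrt n\,(\hl_{r^*+i}-\theta_M)}{M\sqrt{\tau_2}}-\lambda_i(H_J)\bigg|=O_p\Big(\frac{K^{3/4}}M\Big)=o_p(K^{-1/6}).
\]
\end{theorem}

\subsection{Conditional on samples}
The normalized largest non-spiked eigenvalue is
\[
T_n=\frac{\sqrt n\,(\hl_{r^*+1}-\theta_M)}{M\sqrt{\tau_2}} .
\]
Let $\kappa_j=2+\sum_iA_{ii}^2(\E\eps_{ij}^4-3)/\tr A^2$. Let $\Xi_k$ be a symmetric $k\times k$ matrix with independent entries on and above the diagonal. Its off-diagonal entries are $\mathcal N(0,1)$. Each diagonal entry is $\mathcal N(0,\kappa_j)$, with an index $j$ drawn uniformly from $\{1,\dots,n\}$. For Gaussian noise, $\Xi_k$ is a GOE matrix. Put
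\[
\Phi_{n,k}(\varphi)=\E\,\varphi\big(k^{1/6}(\lambda_1(\Xi_k)-2\sqrt k)\big).
\]

\begin{theorem}[Conditional on sample]\label{thm:cond}
Under Assumptions \ref{a1} and \ref{a4}, for every bounded Lipschitz function $\varphi$,
\[
\E^*\Big[\varphi\big(K^{1/6}(T_n-2\sqrt K)\big)\,\Big|\,M,K\Big]-\Phi_{n,K}(\varphi)\to0\quad\text{in probability}.
\]
As $k\to\infty$, $\Phi_{n,k}(\varphi)\to\int\varphi\,d\mathrm{TW}_1$ uniformly in $n$, where $\mathrm{TW}_1$ is the Tracy--Widom law.
\end{theorem}

Averaging over $(M,K)$ gives the bootstrap distribution itself. Every subsequence has a further subsequence of one of the types in (a) and (b) below.

\begin{cor}\label{cor:regimes}
Let Assumptions \ref{a1} and \ref{a4} hold.

(a) Along a subsequence with $v_n\to0$, w.h.p.\ $M=m$, and $T_n-2\sqrt{u_n}\overset{d^*}{\to}\mathcal N(0,1)$. Along a subsequence with $v_n\to\infty$, w.h.p.\ $M=m+1$, and $T_n-2\sqrt{v_n}\overset{d^*}{\to}\mathcal N(0,1)$. In both cases $K^{1/6}(T_n-2\sqrt K)\overset{d^*}{\to}\mathrm{TW}_1$.

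(b) Along a subsequence with $v_n\to v\in(0,\infty)$, we have $\PP(M=m)\to e^{-v}$, and given this event $T_n-2\sqrt{u_n}\overset{d^*}{\to}\mathcal N(0,1)$. For $k\ge1$, we have $\PP(M=m+1,K=k)\to e^{-v}v^k/k!$, and given this event the bootstrap law of $T_n$ is asymptotic to the law of $\lambda_1(\Xi_k)$.

(c) Suppose that $r=0$ or $\liminf\lambda_r/(\tau\ell)>1$. There are no deterministic $\alpha_n$ and $\beta_n>0$ for which $(\hl_{r+1}-\alpha_n)/\beta_n$ has a non-degenerate limit law along the full sequence.
\end{cor}

Case (a) is the typical one. For fixed $D>1$, the set $\{n:D^{-1}\le v_n\le D\}$ lies in $\bigcup_k[e\,k!/D,\,De\,k!]$, which has logarithmic density zero. The normal limit comes from the Poisson fluctuation of $K$, and the Tracy--Widom term is of smaller order.

\begin{theorem}[Necessity of four moments]\label{thm:four}
Let Assumption \ref{a1} hold with $r=0$ and $\Psi=I$. Let the $\eps_{ij}$ be i.i.d.\ with a law not depending on $n$. Then $T_n-2\sqrt K$ is tight if and only if $\E\eps_{11}^4<\infty$.
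\end{theorem}

\section{Conclusion and discussion}
After bootstrap, the top of the spectrum is a competition between the spikes and the largest weights, and \eqref{eq:list} decides it up to $o_p(1)$. The standard bootstrap separates factors that are weaker by a factor $\log\log n$ than those separated by exponential multipliers. On the other hand, its largest non-spiked eigenvalue has no single limit law, so a test based on it cannot use one fixed asymptotic distribution for all $n$.

Three matters are not settled here. If a factor collides with the cluster, so that Assumption \ref{a4}(b) fails, Theorem \ref{thm:merge} still applies, but we do not describe the finer fluctuations. We do not study the Gaussian fluctuations of the spiked eigenvalues. Finally, we do not treat $p/n\to0$ or $p/n\to\infty$. Bounded and polynomially tailed multipliers behave differently, and we refer to \cite{DXYZ} and \cite{Xie} for them.

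\appendix
\section{Proof of results in Section \ref{sec:phase}}
\subsection{Preliminaries}
Put $y_j=n^{-1/2}\Psi\eps_j$. For an index set $\mathcal I$, let $N_{\mathcal I}$ have columns $\sqrt{w_j}\,y_j$ and let $V_{\mathcal I}$ have rows $\sqrt{w_j/n}\,f_j^\top$, for $j\in\mathcal I$. Put $X_{\mathcal I}=N_{\mathcal I}+LV_{\mathcal I}^\top$, so that $\hat S=X_{\mathcal I}X_{\mathcal I}^\top+X_{\mathcal I^c}X_{\mathcal I^c}^\top$. We use three elementary facts.

If $S$ is symmetric and $\lambda$ is not an eigenvalue of $S$, then
\begin{equation}\label{eq:inertia}
n_+(S+YY^\top-\lambda)=n_+(S-\lambda)+n_+\big(Y^\top(\lambda-S)^{-1}Y-I\big).
\end{equation}
To see this, compute the inertia of $\left(\begin{smallmatrix}S-\lambda&Y\\Y^\top&-I\end{smallmatrix}\right)$ from each of its two Schur complements.

If $1<q\le2$ and the moments of order $2q$ are bounded, then for deterministic $B$,
\begin{equation}\label{eq:quad}
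\E|\eps_j^\top B\eps_j-\tr B|^q\le C\Big(\sum_i|B_{ii}|^q+\|B\|_F^q\Big)\le Cn\|B\|^q .
\end{equation}
Indeed, apply the von Bahr--Esseen inequality to the diagonal terms and bound the others in $L^2$. Assumption \ref{a3} allows every $q<2$. For $q=2$ the middle expression is at most $C\|B\|_F^2$.

If $\max_j|g(w_j)|=\tO_p(1)$, where $g$ may depend on the multiset of weights, then
\begin{equation}\label{eq:perm}
n^{-1}\sum_jg(w_j)f_jf_j^\top=\Big(n^{-1}\sum_jg(w_j)\Big)I+O_p(n^{-c}).
\end{equation}
Indeed, given $F$ and the multiset, the weights are in uniformly random order. The conditional variance of each entry is then at most $Cn^{-2}\max_jg(w_j)^2\sum_j\|f_j\|^4=\tO_p(n^{-c})$.

\subsection{Proof of Theorem \ref{thm:merge}: merging}
We may assume $\delta<1$. Fix $\eta\in(0,1/4)$, to be chosen at the end. Take $\vartheta\in(0,1)$ with $C_0\vartheta\le\eta\delta/2$ and $\tau\vartheta\le\delta/4$, where $C_0$ is the constant of Lemma \ref{lem:bulk}. Split the sample into
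\[
\cB=\{j:w_j\le\vartheta\ell\},\qquad \cT=\cB^c .
\]
All estimates below hold w.h.p., uniformly in $\lambda\ge\delta\ell/2$. The constants in $O(\cdot)$ do not depend on $\eta$ or $\vartheta$, but the exponent $c$ may. We have $|\cT|\le n^{1-c}$ and $\|N_\cB\|^2\le\eta\delta\ell/2\le\eta\lambda$. For $0\preceq S\preceq\eta\lambda I$,
\begin{equation}\label{eq:sand}
I+S/\lambda\ \preceq\ \lambda(\lambda-S)^{-1}\ \preceq\ I+(1+2\eta)S/\lambda .
\end{equation}

\noindent\textbf{Step 1: decoupling.}
By \eqref{eq:perm}, $\Gamma:=V_\cB^\top V_\cB=I+O(n^{-c})$ and $\|V_\cT\|\le n^{-c}$. Hence $R=V_\cB\Gamma^{-1}V_\cT^\top$ has norm $O(n^{-c})$ and satisfies $V_\cB^\top R=V_\cT^\top$. It follows that
\[
(X_\cB,\ X_\cT)\begin{pmatrix}I&-R\\0&I\end{pmatrix}=(X_\cB,\ N_\cT-N_\cB R).
\]
This multiplication changes the singular values by factors $1+O(n^{-c})$, however large $L$ is. Also $\|N_\cB R\|\le n^{-c}$.

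Let $Q$ project onto $r$ leading eigenvectors of $S_\cB=X_\cB X_\cB^\top$. Put $P=I-Q$ and $S^\circ=PS_\cB P$. By Weyl's inequality, $\|S^\circ\|\le\|N_\cB\|^2$. Given $W$, the matrices $Q,P,S^\circ$ are independent of $E_\cT$. Lemma \ref{lem:thin} applied to $\Psi^\top Q\Psi$, whose trace is bounded, gives $\|QN_\cT\|\le n^{-c}$. Therefore
\begin{equation}\label{eq:dec}
\hl_i=\mu_i+O\big(n^{-c}(1+\mu_i)\big),\qquad \mu_i:=\lambda_i\big(S_\cB+PN_\cT N_\cT^\top P\big).
\end{equation}
The last matrix is the direct sum of $QS_\cB Q$ and $S^\circ+PN_\cT N_\cT^\top P$. We count the eigenvalues above $\lambda$ in each summand.

\medskip\noindent\textbf{Step 2: eigenvalues created by the weights.}
We have $n^{-1}\tr\Sigma P=\tau+O(1/n)$. The matrix $S^\circ-N_\cB N_\cB^\top$ has rank at most $3r$ and norm $O(\ell)$. So, by \eqref{eq:quad} with $q=3/2$,
\[
n^{-1}\tr\Sigma S^\circ=n^{-1}\sum_{j\in\cB}w_jy_j^\top\Sigma y_j+O(\ell/n)=\tau_2+O(n^{-c}).
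\]
Apply Lemma \ref{lem:thin} to $\Psi^\top P\Psi$ and $\Psi^\top S^\circ\Psi$, and use \eqref{eq:sand}. This places $\lambda N_\cT^\top P(\lambda-S^\circ)^{-1}PN_\cT$, in the order $\preceq$, between the two matrices
\[
\big(\tau+\tau_2/\lambda\pm C(\eta/\lambda+n^{-c})\big)\diag(w_j)_{j\in\cT}.
\]
By \eqref{eq:inertia}, the number of eigenvalues of the second summand above $\lambda$ lies between the two numbers
\begin{equation}\label{eq:count1}
\#\big\{j:\tau w_j+\rho>\lambda\pm C(\eta+n^{-c}\lambda)\big\}.
\end{equation}
We have dropped the restriction $j\in\cT$, since $\tau w_j+\rho\le\delta\ell/4+C$ for $j\in\cB$.

\medskip\noindent\textbf{Step 3: eigenvalues created by the factors.}
Put $\tilde V=V_\cB\Gamma^{-1/2}$, with rows $\tilde v_j^\top$, and put $\tilde L=L\Gamma^{1/2}$ and $Z=N_\cB\tilde V$. Since $\tilde V^\top\tilde V=I$,
\[
S_\cB=S_0+(\tilde L+Z)(\tilde L+Z)^\top,\qquad S_0=N_\cB N_\cB^\top-ZZ^\top,\qquad 0\preceq S_0\preceq\eta\lambda I .
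\]
Let $U$ be a deterministic $p\times r$ matrix with orthonormal columns whose span contains the range of $L$. We claim that
\begin{equation}\label{eq:three}
U^\top Z=O(n^{-c}),\qquad Z^\top Z=\omega\tau I+O(n^{-c}),\qquad U^\top S_0U=U^\top\Sigma U+O(n^{-c}).
\end{equation}
Condition on $W$ and $F$, and note that $\sum_j\|\tilde v_j\|^2=r$. The first estimate follows from $\E\|U^\top Z\|_F^2\le C\ell/n$. For the second, write
\[
Z^\top Z=\sum_{j,k\in\cB}\sqrt{w_jw_k}\,(y_j^\top y_k)\,\tilde v_j\tilde v_k^\top .
\]
The terms with $j\ne k$ contribute $O(\ell n^{-1/2})$ in $L^2$. Replacing $\|y_j\|^2$ by $\tau$ costs $O(\ell n^{-1/3})$ in $L^1$, by \eqref{eq:quad}. Finally, $\sum_jw_j\tilde v_j\tilde v_j^\top=\omega I+O(n^{-c})$ by \eqref{eq:perm}. For the third estimate, $U^\top N_\cB N_\cB^\top U$ is a weighted average of the independent matrices $U^\top\Psi\eps_j\eps_j^\top\Psi^\top U$. These have mean $U^\top\Sigma U$ and bounded moments of order $3/2$, so the von Bahr--Esseen inequality applies. This proves \eqref{eq:three}.

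For a unit vector $x\in\mathbb R^r$, put $u=\tilde Lx$, $z=Zx$ and $\pi(x)=\|u\|^2+u^\top\Sigma u/\lambda$. By \eqref{eq:three},
\[
\|u+z\|^2=(1+O(n^{-c}))\|u\|^2+\omega\tau+O(n^{-c}).
\]
Since $z^\top S_0z\le C\eta\lambda$ and $2|u^\top S_0z|\le\sqrt\eta\,u^\top S_0u+z^\top S_0z/\sqrt\eta$, we also have
\[
(u+z)^\top S_0(u+z)=u^\top\Sigma u+O\big(\sqrt\eta\,(\|u\|^2+\lambda)\big).
\]
Thus \eqref{eq:sand} gives
\[
\lambda(u+z)^\top(\lambda-S_0)^{-1}(u+z)=\pi(x)\big(1+O(\sqrt\eta/\lambda+n^{-c})\big)+\omega\tau+O(\sqrt\eta).
\]
On the other hand, for $\lambda'=\lambda+O(1+n^{-c}\lambda)$,
\[
\lambda'u^\top(\lambda'-\Sigma)^{-1}u=\pi(x)\big(1+O(\lambda^{-2}+n^{-c}/\lambda)\big).
\]
Take $\lambda_\pm=\lambda-\omega\tau\pm C(\sqrt\eta+n^{-c}\lambda)$ with $C$ large. For all unit vectors $x$,
\[
u^\top(\lambda_+-\Sigma)^{-1}u>1\ \Longrightarrow\ (u+z)^\top(\lambda-S_0)^{-1}(u+z)>1\ \Longrightarrow\ u^\top(\lambda_--\Sigma)^{-1}u>1 .
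\]
By \eqref{eq:inertia} and the min--max principle, $n_+(S_\cB-\lambda)$ lies between the two numbers $n_+(\tilde L\tilde L^\top+\Sigma-\lambda_\pm)$. Moreover, $\tilde L\tilde L^\top$ lies between $(1\pm Cn^{-c})LL^\top$. Hence the number of eigenvalues of $QS_\cB Q$ above $\lambda$ lies between the two numbers
\begin{equation}\label{eq:count2}
\#\big\{a\le r:\lambda_a+\omega\tau>\lambda\pm C(\sqrt\eta+n^{-c}\lambda)\big\}.
\end{equation}

\noindent\textbf{Step 4: conclusion.}
Add \eqref{eq:count1} and \eqref{eq:count2}. For all $\lambda\ge\delta\ell/2$, the number $\#\{i:\mu_i>\lambda\}$ lies between the two numbers $\#\{i:\nu_i>\lambda\pm C(\sqrt\eta+n^{-c}\lambda)\}$. Consequently
\[
|\max\{\mu_i,\delta\ell\}-\max\{\nu_i,\delta\ell\}|\le C\big(\sqrt\eta+n^{-c}\max\{\nu_i,\delta\ell\}\big).
\]
Choose $\eta$ with $C\sqrt\eta\le\delta/2$, use \eqref{eq:dec} and decrease $c$. \qed

\subsection{Proof of Corollary \ref{cor:gumbel}: multiplier bootstrap}
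The points $w_j-\log n$ converge to a Poisson process with intensity $e^{-x}dx$, and they are independent of the data. An error that is $o_p(1)$ is also negligible under $\PP^*$, in probability. So (a) follows from Theorem \ref{thm:merge}, and it gives the ``if'' part of (b).

If $r\ge1$ and $\lambda_r-\tau\log n\not\to\infty$, pass to a subsequence on which every $t_a$ converges and $t_r^\infty<\infty$. For $x>t_r^\infty$, the limit of $\zeta_{r+1}$ is at most $x$ whenever at most one Poisson point exceeds $x$. This has probability $(1+e^{-x})\exp(-e^{-x})$, which is larger than the Gumbel value. \qed

\subsection{Proof of Theorem \ref{thm:tail}: necessity of the tail condition}
There are $s_k\to\infty$ with $\PP(|\eps_{11}|>s_k)\ge c\,\ell(s_k)^2/s_k^4$. Fix $D'>0$ and let $n=n_k$ be the largest integer with $D'n\ell(n)\le s_k^2$. Then $s_k^2\sim D'n\ell$ and $\ell(s_k)\asymp\ell$. So $n^2\PP(|\eps_{11}|>s_k)$ is bounded away from zero.

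By Assumption \ref{a2} and the Cauchy--Schwarz inequality, w.h.p.\ at least $n/(5\omega)$ weights are at least $1/2$. With probability bounded away from zero, one of the corresponding columns contains an entry larger than $s_k$ in absolute value. For that column,
\[
\hl_1\ge w_j\|\Psi\eps_j\|^2/n\ge\lambda_p(\Sigma)D'\ell/2 .
\]
Since $D'$ is arbitrary, the theorem follows. \qed

\section{Technical lemmas for Section \ref{sec:phase}}
\begin{lemma}\label{lem:bulk}
Under Assumptions \ref{a1}--\ref{a3}, there is $C_0$ with the following property. For every $\vartheta\in(0,1)$, the set $\cB=\{j:w_j\le\vartheta\ell\}$ satisfies $\|N_\cB\|^2\le C_0\vartheta\ell$ w.h.p.
\end{lemma}
\begin{proof}
Write $E=E'+E''$, where $E''$ keeps the entries larger than $n^{0.49}$ in absolute value. Third moments are bounded, so $\|\E E'\|_F\le Cn^{0.02}$.

We use Corollary 3.12 and Remark 3.13 of \cite{BvH}. Let $B$ be a symmetric $d\times d$ matrix with independent centered entries on and above the diagonal. If they are bounded by $\sigma_*$ and $\max_i\sum_j\E B_{ij}^2\le\sigma^2$, then
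\[
\PP(\|B\|\ge C\sigma+t)\le d\exp\big(-t^2/(C\sigma_*^2)\big).
\]
Applied to the symmetric dilation of $E'-\E E'$ with $t=\sqrt n$, this gives $\|E'\|\le C\sqrt n$ w.h.p.

An entry of $E''$ is nonzero with probability at most $n^{-1.95}$. So w.h.p.\ no row or column of $E''$ has two nonzero entries. The columns $\sqrt{w_j}\,\eps_j''$, $j\in\cB$, then form a matrix of squared norm at most $\max_{i,\,j\in\cB}w_j\eps_{ij}^2$. For $j\in\cB$, the level $(\vartheta n\ell/\max\{w_j,1\})^{1/2}$ lies in $[\sqrt n,\sqrt{n\ell}]$. By Assumption \ref{a3},
\[
\PP\Big(\max_{i,\,j\in\cB}w_j\eps_{ij}^2>\vartheta n\ell\,\Big|\,W\Big)\le o(1)\,\frac p{n^2}\sum_j(1+w_j^2)=o_p(1).
\]
Thus $\|N_\cB\|\le\|\Psi\|(C+1)\sqrt{\vartheta\ell}$ w.h.p.
\end{proof}

\begin{lemma}\label{lem:thin}
Let Assumptions \ref{a1} and \ref{a3} hold and let $c_1\in(0,1)$. There is $c>0$ such that, for every deterministic symmetric $B$ and every index set $\mathcal I$ of size $k\le n^{1-c_1}$,
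\[
\E\big\|E_{\mathcal I}^\top BE_{\mathcal I}-(\tr B)I\big\|\le Cn^{1-c}\|B\|.
\]
\end{lemma}
\begin{proof}
Take $q=2-c_1/2$ in \eqref{eq:quad}. For some $c_2\in(0,c_1]$,
\begin{equation}\label{eq:maxdiag}
\E\max_{j\in\mathcal I}|\eps_j^\top B\eps_j-\tr B|\le(Ckn)^{1/q}\|B\|\le Cn^{1-c_2}\|B\|.
\end{equation}
This handles the diagonal.

Split $\mathcal I=\mathcal I_1\cup\mathcal I_2$ by independent fair coins. The off-diagonal part equals four times the average of the blocks $E_{\mathcal I_1}^\top BE_{\mathcal I_2}$, padded with zeros. So it suffices to bound such a block for a fixed partition. By Theorem 5.1 of \cite{Tropp}, independent positive semidefinite $d\times d$ matrices $T_j$ satisfy
\[
\E\Big\|\sum_jT_j\Big\|\le2\Big\|\sum_j\E T_j\Big\|+C\log(2d)\,\E\max_j\|T_j\| .
\]
Take $T_j=Y^\top\eps_j\eps_j^\top Y$, where $Y$ is a deterministic $p\times d$ matrix with $d\le Cn$, and use \eqref{eq:maxdiag} for $YY^\top$. For $\mathcal I'\subset\mathcal I$ we obtain
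\[
\E\|E_{\mathcal I'}^\top Y\|^2\le C\log n\,\big(n^{1-c_2}+\operatorname{rank}Y\big)\|Y\|^2 .
\]
The choice $Y=I$ gives $\E\|E_{\mathcal I_2}\|^2\le Cn\log n$. Now condition on $E_{\mathcal I_2}$ and take $Y=BE_{\mathcal I_2}$, which has rank at most $k$. This gives $\E\|E_{\mathcal I_1}^\top BE_{\mathcal I_2}\|^2\le Cn^{2-c_2}\|B\|^2\log^2n$.
\end{proof}

\section{Proof of results in Section \ref{sec:std}}
\subsection{Proof of Lemma \ref{lem:max}: the largest weights}
Using the same sequence of throws, stop after an independent Poisson$(n)$ number of balls instead of $n$. The cell counts are then i.i.d.\ Poisson$(1)$. The two configurations differ by $O_p(\sqrt n)$ balls. In each, the expected number of balls in cells with count at least $m$ is $\tO(1)$. Given the counts of the larger configuration, the extra balls form a uniformly random subset of its balls. So w.h.p.\ none of them lies in such a cell, and the counts that are at least $m$ agree in the two configurations.

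For i.i.d.\ counts, the expected number of cells with count at least $m+2$ is $O(v_n/m)\to0$. The Poisson approximation for $(K_m,K_{m+1})$ has error $O((u_n+v_n)^2/n)\to0$. Since $u_n\to\infty$, the first two claims follow. Finally,
\[
\PP(K>Dm)\le\frac{v_n+e^{-v_n}u_n}{Dm}+o(1)\le\frac CD+o(1). \qquad\qed
\]

\subsection{Proof of Theorem \ref{thm:rep}: limiting representation}
Write $\theta=\theta_M$ and $b=b_M$. Let $Y=(y_j)_{j\in J}$ and $\tilde Y=Y+n^{-1/2}LF_J^\top$, where $F_J$ has rows $f_j^\top$, $j\in J$. Put
\[
S_1=N_{J^c}N_{J^c}^\top,\qquad S_2=X_{J^c}X_{J^c}^\top,\qquad G=(\theta-S_1)^{-1},\qquad\tilde G=(\theta-S_2)^{-1}.
\]
Then $\hat S=S_2+M\tilde Y\tilde Y^\top$. Moments are computed given $W$ and $F$, in which case $Y$ is independent of $S_1$ and $S_2$. We have $K=\tO_p(1)$ and, by exchangeability, $\|F_J\|=\tO_p(1)$.

\medskip\noindent\textbf{Step 1: a priori bounds.}
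The weights $w_j1\{w_j<M\}$ satisfy Assumption \ref{a2}, so Theorem \ref{thm:merge} applies to $S_1$ and $S_2$. Recall that $\theta=\tau M+\rho+o(1)$. Using Assumption \ref{a4}(b) for $S_2$, we find that w.h.p.
\begin{equation}\label{eq:apriori}
\|S_1\|\le\theta-\tau/2,\qquad\|G\|_F^2\le Cn/M^2,\qquad\|\tilde G\|\le C,\qquad n_+(S_2-\theta)=r^* .
\end{equation}
The second bound holds because at most $n^{1-c}$ eigenvalues of $S_1$ exceed $\theta/2$. Bounded fourth moments give $\E\tr S_1^2\le C(n+\sum_jw_j^2)$. Splitting the spectrum at $\theta/2$ again,
\begin{equation}\label{eq:GS}
\|GS_1\|_F^2\le4\theta^{-2}\tr S_1^2+Cn^{1-c}M^2=O_p(n/M^2).
\end{equation}

\noindent\textbf{Step 2: the trace.}
We show that $h:=n^{-1}\tr\Sigma G$ satisfies
\begin{equation}\label{eq:trace}
h=1/M+O_p(n^{-1/2}M^{-2}).
\end{equation}
Sums in this step run over $j\notin J$. Let
\[
G_j=(\theta-S_1+w_jy_jy_j^\top)^{-1},\qquad \beta_j=(1-w_jy_j^\top G_jy_j)^{-1}.
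\]
Then $Gy_j=\beta_jG_jy_j$ and $\beta_j=1+w_jy_j^\top Gy_j$. The numbers $\beta_j-1$ are the diagonal entries of $N_{J^c}^\top GN_{J^c}$, whose Frobenius norm is $\|GS_1\|_F$. Hence $n^{-1}\sum_j\beta_j^2=O_p(1)$.

Let $D=(\theta-b\Sigma)^{-1}$ and $\chi=n^{-1}\tr\Sigma D\Sigma G$. By \eqref{eq:apriori}, $\chi=O_p(M^{-2})$. Define
\[
\xi_j=y_j^\top D\Sigma G_jy_j-\chi,\qquad \xi_j'=y_j^\top G_jy_j-h .
\]
Let $\Omega$ be the event that the first two bounds of \eqref{eq:apriori} hold. On $\Omega$ we have $0\preceq G_j\preceq G$, and $G-G_j$ has rank at most one and bounded norm. Thus $\Omega$ is contained in the event that the same two bounds hold with column $j$ removed, and this event is independent of $y_j$. By \eqref{eq:quad} with $q=2$,
\[
\E[\xi_j^21_\Omega]\le\frac C{nM^4},\qquad\E[(\xi_j')^21_\Omega]\le\frac C{nM^2}.
\]
All empirical moments of the weights are $O_p(1)$. From $G-D=G(S_1-b\Sigma)D$, equation \eqref{eq:theta} and the Cauchy--Schwarz inequality,
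\[
h-\frac1M=\frac1n\sum_jw_j\beta_j(\chi+\xi_j)-b\chi=\chi\Big(\frac1n\sum_jw_j\beta_j-b\Big)+O_p(n^{-1/2}M^{-2}).
\]
Next, by \eqref{eq:elem} and the Cauchy--Schwarz inequality,
\[
\frac1n\sum_j\big(w_j\beta_j-g_M(w_j)\big)=\frac1n\sum_j\frac{w_j^2\beta_j\,(h-1/M+\xi_j')}{1-w_j/M}=O_p\big(|h-1/M|+n^{-1/2}\big).
\]
Lemma \ref{lem:avg}, applied to $g_m$ and $g_{m+1}$, gives $n^{-1}\sum_jg_M(w_j)=b+O_p(n^{-1/2})$. Together these estimates give $(1+O_p(M^{-2}))(h-1/M)=O_p(n^{-1/2}M^{-2})$, which is \eqref{eq:trace}.

\medskip\noindent\textbf{Step 3: removing the factors.}
By \eqref{eq:perm}, w.h.p.
\[
L=(X_{J^c}-N_{J^c})V_{J^c}(V_{J^c}^\top V_{J^c})^{-1},\qquad \|V_{J^c}(V_{J^c}^\top V_{J^c})^{-1}\|\le2 .
\]
By \eqref{eq:apriori} and the spectral theorem, $\|\tilde GX_{J^c}\|^2$, $\|X_{J^c}^\top\tilde GX_{J^c}\|$ and $\|N_{J^c}\|^2$ are at most $C\theta$. Hence $\|\tilde GL\|^2+\|L^\top\tilde GL\|\le C\theta$, whatever the size of $L$. By independence, $\|Y^\top\tilde GL\|=\tO_p(n^{-1/2})$.

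The matrices $\tilde G-G$ and $\tilde G^2-G^2$ have bounded rank and norm, and they are independent of $Y$. Using \eqref{eq:quad} for the entries of $Y^\top\tilde G^2Y$, we conclude that
\begin{equation}\label{eq:remove}
\tilde Y^\top\tilde G\tilde Y=Y^\top GY+\tO_p(n^{-1}),\qquad \tilde Y^\top\tilde G^2\tilde Y=(n^{-1}\tr\Sigma G^2)I+\tO_p(n^{-1/2}).
\end{equation}

\noindent\textbf{Step 4: the $K\times K$ problem.}
We have $\theta G=I+GS_1$ and $Y^\top Y-\tau I=\sqrt{\tau_2/n}\,H_J$. Apply Lemma \ref{lem:schatten} to $\Psi^\top GS_1\Psi$, which has norm $O_p(M)$, and use \eqref{eq:GS}. This gives
\[
Y^\top GY=hI+\theta^{-1}\sqrt{\tau_2/n}\,H_J+O_p(K^{3/4}n^{-1/2}M^{-2}).
\]
The same lemma gives $\|H_J\|=O_p(K^{3/4})$. By \eqref{eq:GS}, $n^{-1}\tr\Sigma G^2=\tau\theta^{-2}(1+O_p(1/M))$.

For $|\lambda-\theta|\le n^{-1/2}\log^2n$, expand
\[
(\lambda-S_2)^{-1}=\tilde G-(\lambda-\theta)\tilde G^2+(\lambda-\theta)^2\tilde G(\lambda-S_2)^{-1}\tilde G .
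\]
Insert \eqref{eq:trace} and \eqref{eq:remove}, and use $\theta=\tau M(1+O(1/M))$. Uniformly in this window,
\begin{multline*}
\tau M^2\Big(\tilde Y^\top(\lambda-S_2)^{-1}\tilde Y-\frac IM\Big)\\
=M\sqrt{\frac{\tau_2}n}\,H_J-(\lambda-\theta)I+O_p\Big(\frac{K^{3/4}}{\sqrt n}\Big)+O_p\Big(\frac1M\Big)|\lambda-\theta| .
\end{multline*}
By \eqref{eq:inertia} and \eqref{eq:apriori}, $n_+(\hat S-\lambda)$ equals $r^*$ plus the number of positive eigenvalues of this matrix. The points $\theta+M\sqrt{\tau_2/n}\,\lambda_i(H_J)$ are at distance $O_p(MK^{3/4}n^{-1/2})$ from $\theta$, so w.h.p.\ they lie well inside the window. Weyl's inequality now gives
\[
\hl_{r^*+i}=\theta+M\sqrt{\tau_2/n}\,\lambda_i(H_J)+O_p(K^{3/4}n^{-1/2}),\qquad\text{uniformly in }i\le K.
\]
Finally, $K^{11/12}/M=o_p(1)$ by Lemma \ref{lem:max}. \qed

\subsection{Proof of Theorem \ref{thm:cond}: conditional on sample}
The second assertion is Lemma \ref{lem:diag}. For the first, Theorem \ref{thm:rep} lets us replace $T_n$ by $\lambda_1(H_J)$. W.h.p.\ $K\le\log n$.

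Given the data, $M$ and $K=k$, the set $J$ is a uniformly random $k$-subset. Two independent such subsets intersect with probability at most $k^2/n$, and disjoint subsets involve independent columns of $E$. So the conditional expectation in the theorem has variance $O(k^2/n)$ over the data. It remains to find its mean.

It suffices to consider deterministic sets $J=J_n$ of size $k\le\log n$, along subsequences where $k$ is constant or $k\to\infty$. Lemma \ref{lem:gauss} lets us replace $H_J$ by $\Xi^0+\diag(d_j)$, because its error $n^{-c}$ absorbs the factor $k^{1/6}$. If $k$ is constant, the $d_j$ are asymptotically independent $\mathcal N(0,\kappa_j)$ variables, and averaging over $J$ gives $\Phi_{n,k}(\varphi)+o(1)$. If $k\to\infty$, the $d_j$ satisfy the conditions of Lemma \ref{lem:diag}. The mean and $\Phi_{n,k}(\varphi)$ then both tend to $\int\varphi\,d\mathrm{TW}_1$. \qed

\subsection{Proof of Corollary \ref{cor:regimes}: the bootstrap distribution}
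If $K'$ is Poisson with mean $\mu\to\infty$, then $2\sqrt{K'}-2\sqrt\mu\to\mathcal N(0,1)$ in law. When $K\to\infty$, Theorem \ref{thm:cond} gives $T_n-2\sqrt K=o_p(1)$. So (a) and (b) follow from Lemma \ref{lem:max} and Theorem \ref{thm:cond}.

For (c), take first $n=\lceil e\,k!\sqrt k\rceil$. Then $v_n\to0$, and an affine function of $\hl_{r+1}$ has a normal limit. Take next $n=\lceil e\,k!\rceil$. Then $v_n\to1$, and $(\hl_{r+1}-\theta_m)/\tau$ converges to a Bernoulli law with parameter $1-e^{-1}$. By the convergence of types theorem, a non-degenerate limit along the full sequence would be both normal and supported on two points. \qed

\subsection{Proof of Theorem \ref{thm:four}: necessity of four moments}
Sufficiency follows from Theorem \ref{thm:cond}. Suppose that $T_n-2\sqrt K$ is tight. Then $\hl_1\le C\ell$ w.h.p., so Assumption \ref{a3} holds by Theorem \ref{thm:tail}. Hence the first two bounds of \eqref{eq:apriori} hold, since they use only Theorem \ref{thm:merge}.

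Take a subsequence with $v_n\to1$. Condition on $K=1$, an event whose probability is bounded away from zero, and write $J=\{j\}$. Then $\hl_1=\theta+O_p(Mn^{-1/2})$. So w.h.p.\ $\hl_1>\|S_1\|$ and $My_j^\top(\hl_1-S_1)^{-1}y_j=1$. Since $y_j^\top G^2y_j=O_p(M^{-2})$, this gives $My_j^\top Gy_j=1+O_p(n^{-1/2})$. The off-diagonal part of this quadratic form is $O_p(M\|G\|_F/n)=O_p(n^{-1/2})$. Therefore
\begin{equation}\label{eq:conc}
\sum_iMG_{ii}\,\eps_{ij}^2=n+O_p(\sqrt n).
\end{equation}
The coefficients are independent of $\eps_j$, and w.h.p.\ $MG_{ii}\ge M/\theta\ge c$ for all $i$.

We use the inequality of \cite{Ess}. A sum of independent variables $Z_i$ falls in a given interval of length $t$ with probability at most $C(\sum_i\E\min\{\tilde Z_i^2/t^2,1\})^{-1/2}$, where $\tilde Z_i$ is the symmetrization of $Z_i$. If $\E\eps_{11}^4=\infty$, this bound tends to zero for $t=D\sqrt n$ and every fixed $D$. That contradicts \eqref{eq:conc}. \qed

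\section{Technical lemmas for Section \ref{sec:std}}
\begin{lemma}\label{lem:avg}
Let $g$ be a function on the nonnegative integers, possibly depending on $n$, with $|g(x)|\le x(x+1)$. For multinomial weights,
\[
n^{-1}\sum_jg(w_j)=\sum_{x\ge0}\frac{g(x)}{e\,x!}+O_p(n^{-1/2}).
\]
\end{lemma}
\begin{proof}
The law of $w_1$ is within $1/n$ of Poisson$(1)$ in total variation, and both laws give mass at most $1/k!$ to $[k,\infty)$. So the bias is $\tO(1/n)$. Rethrowing one ball changes $\sum_jg(w_j)$ by at most $C(1+x_1^2+x_2^2)$. Here $x_1,x_2$ count the other balls in the old and new cells, and each is Binomial$(n-1,1/n)$. By the Efron--Stein inequality, the variance of the sum is $O(n)$.
\end{proof}

\begin{lemma}\label{lem:schatten}
If the fourth moments are bounded, $B$ is deterministic and symmetric, and $|J|=k$, then
\[
\|E_J^\top BE_J-(\tr B)I\|=O_p\big(k^{3/4}\|B\|_F+k\|B\|^{1/2}\|B\|_F^{1/2}\big).
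\]
\end{lemma}
\begin{proof}
The diagonal is $O_p(\sqrt k\,\|B\|_F)$ by \eqref{eq:quad}. Let $\Delta$ be the off-diagonal part, and expand $\E\tr\Delta^4$. A term with four distinct indices equals $\tr B^4\le\|B\|^2\|B\|_F^2$. There are at most $2k^3$ other nonzero terms. By H\"older's inequality, each is at most $\max_{j\ne l}\E(\eps_j^\top B\eps_l)^4\le C\max_l\E\|B\eps_l\|^4\le C\|B\|_F^4$.
\end{proof}

Let $\Xi^0$ denote the symmetric $k\times k$ matrix with zero diagonal and i.i.d.\ $\mathcal N(0,1)$ entries above it.

\begin{lemma}\label{lem:gauss}
Let Assumptions \ref{a1} and \ref{a4}(a) hold, and let $J$ be deterministic with $|J|=k\le\log n$. There are variables $d_j=\hat\kappa_j^{1/2}\gamma_j+R_j$, $j\in J$, such that the bounded Lipschitz distance between the laws of $H_J$ and $\Xi^0+\diag(d_j)$ is $O(n^{-c})$. Here $\Xi^0$, the $\gamma_j$ and the $R_j$ are independent, $\gamma_j\sim\mathcal N(0,1)$ and $\E R_j=0$. Moreover, $\E R_j^2\to0$ and $\hat\kappa_j-\kappa_j\to0$. All bounds are uniform in $J$ and $j$.
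\end{lemma}
\begin{proof}
\textbf{Step 1: truncation.}
Let $s^2=\tr A^2\asymp n$, $t=n^{1/100}$ and $I_{ij}=1\{|\eps_{ij}|>t\}$. If $I_{ij}=0$, put $\tilde\eps_{ij}=\eps_{ij}$. Otherwise let $\tilde\eps_{ij}$ be a fresh draw from the law of $\eps_{ij}$ given $I_{ij}=0$. Then the array $(\tilde\eps_{ij})$ is independent of the array $(I_{ij}\eps_{ij})$. Let $\hat\eps_{ij}$ be $\tilde\eps_{ij}$ standardized, and define $\hat H$ and $\hat\kappa_j$ from these entries. Bounded fourth moments give
\[
\|\eps_{ij}-\hat\eps_{ij}\|_{L^2}\le C/t,\qquad \big\|(\eps_{ij}^2-1)-(\hat\eps_{ij}^2-1)-(I_{ij}\eps_{ij}^2-\E I_{ij}\eps_{ij}^2)\big\|_{L^2}\le C/t .
\]
The second bound uses $\eps_{ij}^2=\tilde\eps_{ij}^2+I_{ij}\eps_{ij}^2-I_{ij}\tilde\eps_{ij}^2$. Put
\[
R_j=s^{-1}\sum_iA_{ii}\big(I_{ij}\eps_{ij}^2-\E I_{ij}\eps_{ij}^2\big).
\]
By orthogonality of the terms, $\E\|H_J-\hat H-\diag(R_j)\|_F^2\le Ck^2/t^2$. The $R_j$ are independent of each other and of $\hat H$. Uniform integrability gives $\E R_j^2\to0$ and $\hat\kappa_j-\kappa_j\to0$.

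The entries of $\hat H$ on and above the diagonal are uncorrelated, with variance $1$ off the diagonal and $\hat\kappa_j$ on it. It remains to compare $\hat H$ with the Gaussian matrix having this covariance.

\textbf{Step 2: a martingale.}
Let $z_i=(\hat\eps_{ij})_{j\in J}$ and $a_i=\sum_{l<i}A_{il}z_l$. Then $\hat H=\sum_{i\le p}\Delta_i$, where
\[
\Delta_i=s^{-1}\big[A_{ii}(z_iz_i^\top-I)+z_ia_i^\top+a_iz_i^\top\big]
\]
are martingale differences. We regard them as vectors of dimension $k(k+1)/2$. They satisfy $\sum_i\E\|\Delta_i\|^3=\tO(t^6n^{-1/2})=O(n^{-1/3})$.

Let $\mathcal V_i$ be the sum of the conditional covariances of $\Delta_1,\dots,\Delta_i$, and let $B$ be the strictly lower triangular part of $A$. By dyadic decomposition, $B$ is a sum of $\lceil\log_2p\rceil$ matrices of norm at most $\|A\|$. So $\|B\|\le C\log n$. Each entry of $\mathcal V_p$ is a constant plus a bounded number of terms
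\[
s^{-2}x^\top B\hat\eps_j\qquad\text{and}\qquad s^{-2}\hat\eps_j^\top B^\top B\hat\eps_l,
\]
where $x$ is deterministic with bounded entries. These terms have variance $\tO(1/n)$. Put $\mathcal C=\E\mathcal V_p+n^{-1/4}I$. With probability $1-O(n^{-c})$, we have $0\preceq\mathcal C-\mathcal V_p\preceq2n^{-1/4}I$.

\textbf{Step 3: Lindeberg replacement.}
Multiply $\Delta_i$ by the predictable indicator of $\mathcal V_i\preceq\mathcal C$, and keep the same notation for the stopped process. This changes $\hat H$ with probability $O(n^{-c})$. For an independent standard Gaussian vector $\gamma$, consider
\[
\E\,\psi\Big(\sum_{l\le i}\Delta_l+(\mathcal C-\mathcal V_i)^{1/2}\gamma\Big),\qquad 0\le i\le p .
\]
Passing from $i-1$ to $i$ replaces a conditionally Gaussian increment by $\Delta_i$, which has the same conditional mean and covariance. By Taylor's formula, the total change is at most $C\|D^3\psi\|_\infty n^{-1/3}$.

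A bounded $1$-Lipschitz function is within $\tO(n^{-1/10})$ of its Gaussian smoothing at scale $n^{-1/10}$. The smoothed function has third derivative $O(n^{1/5})$. At $i=0$ and $i=p$, the surplus Gaussian terms are $\tO(n^{-1/8})$ in $L^1$, outside an event of probability $O(n^{-c})$. This proves the lemma.
\end{proof}

\begin{lemma}\label{lem:diag}
Let $k\to\infty$. Let $d_1,\dots,d_k$ be independent, centered and independent of $\Xi^0$. Suppose that $\E d_j^2\le C$ and that $k^{-1}\sum_j\E d_j^21\{|d_j|>\eta\sqrt k\}\to0$ for every $\eta>0$. Then
\[
k^{1/6}\big(\lambda_1(\Xi^0+\diag(d_j))-2\sqrt k\big)\to\mathrm{TW}_1\quad\text{in law}.
\]
\end{lemma}
\begin{proof}
Let $B=\Xi^0/\sqrt k$ and $V=\diag(V_j)$ with $V_j=d_j/\sqrt k$. We show that
\begin{equation}\label{eq:shift}
\lambda_1(B+V)-\lambda_1(B)=o_p(k^{-2/3}).
\end{equation}
This suffices, because for $d_j\sim\mathcal N(0,2)$ the matrix is a GOE matrix, for which the limit is known \citep{TW}.

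Choose $\eta_k\to0$ with $\eta_k\ge k^{-1/4}$ and $\PP(\max_j|V_j|>\eta_k)\to0$. Truncating at $\eta_k$ and recentering moves each $V_j$ by $O(k^{-3/4})$, w.h.p. So we may assume $|V_j|\le2\eta_k$.

We use the local semicircle law and rigidity of \cite{EYY}, in the form of Theorems 2.6 and 2.9 of \cite{BK}, where a zero diagonal is allowed. Let $c=1/100$ and $y=k^{-2/3+c}$. W.h.p.\ $|\lambda_1(B)-2|\le y$, and for all $z=x+\mathrm iy$ with $|x-2|\le2y$ and all $a,b$,
\[
\big|(B-z)^{-1}_{ab}-m_{sc}(z)\delta_{ab}\big|\le Ck^{-1/3+c}.
\]
Here $|m_{sc}(z)|\le1$ and $\operatorname{Im}m_{sc}(z)\le C\sqrt y$.

Fix $\delta>0$. Put $x=\lambda_1(B)+\delta k^{-2/3}$, $z=x+\mathrm iy$ and $R=(x-B)^{-1}$. For $e\ge\delta k^{-2/3}$,
\[
\Big|\frac1e-\frac1{e+\mathrm iy}\Big|\le\Big(1+\frac{k^c}\delta\Big)\frac y{e^2+y^2}.
\]
By the spectral theorem and the Cauchy--Schwarz inequality,
\[
\big|R_{ab}+(B-z)^{-1}_{ab}\big|\le(1+k^c/\delta)\max_j\operatorname{Im}(B-z)^{-1}_{jj}.
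\]
So w.h.p.\ $R_{aa}\le2$ for all $a$, and $|R_{ab}|\le k^{-1/4}$ for all $a\ne b$. Given such a $B$,
\[
\E\tr(RV)^4=\sum_aR_{aa}^4\E V_a^4+\sum_{a\ne b}\big(2R_{aa}R_{bb}R_{ab}^2+R_{ab}^4\big)\E V_a^2\,\E V_b^2\le C(\eta_k^2+k^{-1/2}).
\]
Hence w.h.p.\ $\|R^{1/2}VR^{1/2}\|<1$, which implies $\lambda_1(B+V)<x$.

For the lower bound, let $u$ be a unit top eigenvector of $B$. Then $u_a^2\le\delta k^{-2/3}R_{aa}\le2\delta k^{-2/3}$. Given $B$, the variable $u^\top Vu$ is centered with variance $O(k^{-5/3})$. So $\lambda_1(B+V)\ge\lambda_1(B)+u^\top Vu=\lambda_1(B)+o_p(k^{-2/3})$. Since $\delta$ is arbitrary, \eqref{eq:shift} follows.
\end{proof}

\end{document}
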